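\documentclass[12pt]{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage[unicode=true]{hyperref}
\hypersetup{colorlinks=true,urlcolor=black,citecolor=blue,linkcolor=blue}

\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Perm}{\mathrm{Perm}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Cent}{\mathrm{Cent}}
\newcommand{\conj}{\mathrm{conj}}
\newcommand{\PSL}{\mathrm{PSL}}
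\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bZ}{\mathbb{Z}}

\begin{document}

\title[Hopf-Galois structures and almost simple groups]{Hopf-Galois structures on a separable extension with almost simple Galois group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We classify the Hopf-Galois structures on a finite separable extension, not necessarily normal, whose normal closure has an arbitrary almost simple Galois group. When the socle has prime index, we obtain the exact number of structures of every type. Both results come from a rigidity theorem for groups with a quasisimple normal subgroup of small index, in which the bound on the index is sharp.
\end{abstract}

\maketitle

\tableofcontents

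\section{Introduction}

Let $L/K$ be a finite separable extension with normal closure $\widetilde{L}$, and put
\[ G=\Gal(\widetilde{L}/K),\hspace{1em} G'=\Gal(\widetilde{L}/L),\hspace{1em} X=G/G'.\]
Since $G$ acts faithfully on $X$, we view it as a subgroup of the symmetric group $\Perm(X)$. A permutation group is \emph{regular} if it is transitive with trivial point stabilizers. The theorem of C. Greither and B. Pareigis \cite{GP} identifies the Hopf-Galois structures on $L/K$ with the members of
\[ \E(L/K)=\{\mbox{regular subgroups of $\Perm(X)$ normalized by $G$}\}.\]
The isomorphism class of $\cN\in\E(L/K)$ is called its \emph{type}. The centralizer $\cN^\star$ of $\cN$ in $\Perm(X)$ is again in $\E(L/K)$, it has the same type, and $\cN^{\star\star}=\cN$.

\vspace{1.5mm}

Recall that a group $A$ is \emph{quasisimple} if it is perfect and $A/Z(A)$ is simple, and that $G$ is \emph{almost simple} with \emph{socle} $A$ if $A\leq G\leq\Aut(A)$ with $A$ non-abelian simple. For Galois $L/K$, the following is known.
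\begin{itemize}
\item For $G=S_n$ with $n\geq5$, S. Carnahan and L. Childs \cite{CC} counted the structures of type $S_n$ and $A_n\times C_2$, and of two more types when $n=6$. C. Tsang \cite{TsSn} proved that there are no others, and so found $\#\E(L/K)$.
\item We have $\#\E(L/K)=2$ for $G$ non-abelian simple, by \cite{CC} and N. P. Byott \cite{By04}, and more generally for $G$ quasisimple, by Tsang \cite{TsQS}.
\item For $G$ almost simple with socle $A$ of prime index $p$, Tsang \cite{TsAS} showed that a non-perfect type is either $A\times C_p$ or almost simple with socle $A$. She counted the structures of type $A\times C_p$, and under an extra hypothesis those of type $G$ \cite{TsMH}. Two questions were left open in \cite{TsAS}: whether a perfect type can occur, and which almost simple types occur.
\end{itemize}
For non-normal $L/K$, it was shown in \cite{GP} that $\E(L/K)$ is empty when $[L:K]=n\geq5$ and $G$ is $S_n$ or $A_n$. Subfields of the normal closures of extensions of degree at most six were examined in \cite{CRV}.

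\vspace{1.5mm}

We shall treat all almost simple $G$ and all $G'$. For a non-abelian simple group $S$, write $\mu(S)$ for the least index of a proper subgroup. Our basic hypothesis is:
\begin{equation}\label{hyp}
\mbox{$A$ is a quasisimple normal subgroup of $G$ and $[G:A]\leq\mu(A/Z(A))$}.
\end{equation}
We always have $|\Out(S)|<\mu(S)$. Hence (\ref{hyp}) holds for every almost simple group, and indeed whenever $G$ has a quasisimple normal subgroup $A$ whose centralizer is $Z(A)$. It also holds for groups such as $A_n\times B$ with $n\geq 5$ and $|B|\leq n$.

\begin{thm}\label{thm rigid}
Assume $(\ref{hyp})$, and exclude the case that $A/Z(A)\simeq\PSL_2(7)$ and $|A\cap G'|=21$. Then, for each $\cN\in\E(L/K)$, exactly one of $\cN$ and $\cN^\star$ contains $A$, and it contains $A$ as a characteristic subgroup. In particular, if $A\cap G'\neq1$, then $L/K$ has no Hopf-Galois structure.
\end{thm}

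\begin{remark}
The excluded case never arises for Galois $L/K$, and Theorem~\ref{thm AS} shows that it has to be excluded in general. Also, the bound in (\ref{hyp}) cannot be raised by one. For even $n\geq6$, the group $A_{n+1}$ is the product of a point stabilizer and the group generated by an $(n+1)$-cycle. So $G=A_n\times C_{n+1}$ acts regularly on $A_{n+1}$ via $x\mapsto axc^{-1}$, and a Galois $G$-extension has a structure of simple type $A_{n+1}$ (compare \cite{By15}). Here $[G:A_n]=\mu(A_n)+1$.
\end{remark}

Now let $G$ be almost simple with socle $A$. The fixed field $L_0$ of $AG'$ has a solvable normal closure over $K$, and $\E(L_0/K)$ consists of the regular subgroups of $\Perm(Y)$ normalized by the image of $G$, where $Y=G/AG'$. Given $\cQ\in\E(L_0/K)$ and $\sigma\in G$, let $q_\sigma$ be the element of $\cQ$ sending $AG'$ to $\sigma AG'$. For $\varphi\in\Hom(G,\Aut(A))$, call the pair $(\cQ,\varphi)$ \emph{admissible} if:
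\begin{enumerate}[(i)]
\item $\varphi$ is trivial on $A$, and $\varphi(\sigma)=\sigma$ for all $\sigma\in G'$;
\item the map $\psi:\cQ\longrightarrow\Out(A)$ given by $\psi(q_\sigma)=\sigma\varphi(\sigma)^{-1}A$, which is well-defined by (i), is a homomorphism.
\end{enumerate}

\begin{thm}\label{thm AS}
Let $G$ be any almost simple group, with socle $A$. If $G\simeq\PSL_2(7)$ and $[L:K]=8$, then $L/K$ has exactly two Hopf-Galois structures, both of type $C_2^3$. In all other cases, the sets $\{\cN,\cN^\star\}$ for $\cN\in\E(L/K)$ are in bijection with the admissible pairs, and
\[\#\E(L/K)=2\cdot\#\{\mbox{admissible pairs}\}.\]
The two structures attached to $(\cQ,\varphi)$ have type
\begin{equation}\label{fiber}
F=\{(\alpha,q)\in\Aut(A)\times\cQ:\alpha A=\psi(q)\}.
\end{equation}
\end{thm}

The two structures of type $C_2^3$ were known; see \cite[Section 4]{By24}. By Theorem~\ref{thm AS}, they are the only Hopf-Galois structures on non-normal extensions with $G$ non-abelian simple.

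\vspace{1.5mm}

The count in Theorem~\ref{thm AS} involves the structures on $L_0/K$, which we do not enumerate in general. This dependence is unavoidable, because all of them lift when $L/K$ is Galois and $G$ splits over $A$; see Remark~\ref{rem perfect}. When $[G:A]$ is prime, however, there is a closed formula, and $A$ may even have a center.

\begin{thm}\label{thm count}
Let $L/K$ be Galois and assume $(\ref{hyp})$. Suppose that $n=[G:A]$ is coprime to $|(\bZ/n\bZ)^\times|$, for example that $n$ is $1$ or a prime. Then
\[\#\E(L/K)=2\cdot\#\{\theta\in\Aut(G):\theta^n=1\}.\]
More precisely, fix a homomorphism $\chi:G\longrightarrow\bZ/n\bZ$ with kernel $A$. Then each such $\theta$ accounts for two structures, whose type is the set $G$ with the product $\sigma*\tau=\sigma\cdot\theta^{\chi(\sigma)}(\tau)$.
\end{thm}

The case $n=1$ is the result of \cite{By04,TsQS}. The next corollary answers both questions of \cite{TsAS}. In it, we identify $\Aut(G)$ with the normalizer of $G$ in $\Aut(A)$.

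\begin{cor}\label{cor prime}
Let $G$ be almost simple with socle $A$ of prime index $p$, and fix $\sigma_0\in G\setminus A$.
\begin{enumerate}[(a)]
\item Suppose that $L/K$ is Galois. Each $\theta\in\Aut(G)$ with $\theta^p=1$ accounts for two Hopf-Galois structures, of type
\[\begin{cases}A\times C_p&\mbox{if }\sigma_0\theta\in A,\\ \langle A,\sigma_0\theta\rangle&\mbox{if }\sigma_0\theta\notin A,\end{cases}\]
and there are no others. In particular, no type is perfect.
\item Suppose that $L/K$ is not Galois. Then $L/K$ has exactly two Hopf-Galois structures, both of type $A$, if $G'$ is a complement to $A$ in $G$, and it has none otherwise.
\end{enumerate}
\end{cor}

For $G=S_n$ with $n\geq5$, part (a) is the main theorem of \cite{TsSn}. For instance $\Aut(S_6)$ has $111$ involutions, which explains the value $224$ found there. Part (b) says that a non-normal extension with $G=S_n$ is Hopf-Galois precisely when $G'$ is generated by an odd permutation of order two.

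\section{Transitive subgroups of the holomorph}

In this section, we prove Theorem~\ref{thm rigid}. Let $G$ be any finite group satisfying (\ref{hyp}), and put
\[ Z=Z(A),\hspace{1em}S=A/Z,\hspace{1em}\mu=\mu(S).\]
For a finite group $N$, let $\lambda(N)$ and $\rho(N)$ be its groups of left and right translations, let $\conj(\eta)$ denote $x\mapsto\eta x\eta^{-1}$, and let $\Hol(N)=\lambda(N)\rtimes\Aut(N)$. Suppose that $G$ acts transitively on $N$ through a homomorphism $G\longrightarrow\Hol(N)$, which need not be injective. Putting $\fg(\sigma)=\sigma(1)$, we may write
\begin{equation}\label{fgh}
\sigma(x)=\fg(\sigma)\cdot\ff(\sigma)(x)=\fh(\sigma)(x)\cdot\fg(\sigma)\mbox{ for all }\sigma\in G,\ x\in N,
\end{equation}
where $\ff,\fh\in\Hom(G,\Aut(N))$ and $\fh(\sigma)=\conj(\fg(\sigma))\ff(\sigma)$. So $\sigma$ acts as a left translation when $\ff(\sigma)=1$, and as a right translation when $\fh(\sigma)=1$. Conjugating the action by $x\mapsto x^{-1}$ interchanges $\ff$ and $\fh$. Since $A$ is normal in $G$, its orbits on $N$ have a common size, and there are at most $\mu$ of them.

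\begin{prop}\label{prop main}
One of the following holds.
\begin{enumerate}[(I)]
\item $\ff(A)=1$.
\item $\fh(A)=1$.
\item $S\simeq\PSL_2(7)$, and the orbits of $A$ on $N$ have size $8$ or $16$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~$\ref{thm rigid}$ from Proposition~$\ref{prop main}$]
As in \cite{By96}, identify $X$ with $N=\cN$ via $\eta\mapsto\eta(G')$. Then $\cN=\lambda(N)$ and $\cN^\star=\rho(N)$, while $G$ is a transitive subgroup of $\Hol(N)$. In case (III), either $|A\cap G'|=21$, or $A\simeq\SL_2(7)$ and $|A\cap G'|=42$. The latter would put the unique involution of $A$ in $G'$, although $G'$ contains no non-trivial normal subgroup of $G$. So (III) is the excluded case.

Thus $A$ lies in $\cN$ or $\cN^\star$, and not in both because it is non-abelian. Say $A\leq\cN$. Then $A\cap G'=1$ and $[\cN:A]\leq[G:A]\leq\mu$, so $A$ is normal in $\cN$ by Lemma~\ref{lem basic}(b) below. Since $|\cN/A|<|S|$, any copy of $A$ in $\cN$ has trivial image in $\cN/A$. Hence $A$ is characteristic.
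\end{proof}

Call a normal subgroup of $N$ \emph{invariant} if it is stable under $\ff(G)$. We shall prove Proposition~\ref{prop main} by induction, starting from the two cases below.

\begin{prop}\label{prop ab}
Suppose that $G$ acts faithfully, and that $N$ is elementary abelian with no invariant subgroup other than $1$ and $N$. Then $\mathrm{(III)}$ holds.
\end{prop}

\begin{prop}\label{prop nonab}
Suppose that $G$ acts faithfully, and that $N\simeq T^m$ with $T$ non-abelian simple and $m\geq1$. Then $\mathrm{(I)}$ or $\mathrm{(II)}$ holds.
\end{prop}

Several of our tools come from earlier work. The pair $(\ff,\fh)$ goes back to \cite{CC} and was formalized in \cite{TsMH}. The passage to characteristically simple quotients, the appeal to Lemma~\ref{lem Gur}, and the idea behind Lemma~\ref{lem Tm} are from \cite{By04}. The theorem of Fisman and Arad was applied to this subject in \cite{TsQS}, and the advantage of transitive over regular subgroups for induction was exploited in \cite{By24}.

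\subsection{Collecting facts about simple groups}

We begin with some elementary remarks.

\begin{lem}\label{lem basic}
The following are true.
\begin{enumerate}[(a)]
\item Proper normal subgroups of $A$ lie in $Z$, and proper subgroups of $A$ have index at least $\mu$.
\item If $A$ acts on at most $\mu$ points and fixes one of them, then it fixes all of them. In particular, a copy of $A$ of index at most $\mu$ in any group is normal.
\item If a perfect group $D$ acts by automorphisms on a group $\Gamma$ and $[\Gamma,D,D]=1$, then $[\Gamma,D]=1$. This applies when $D$ acts trivially on a normal subgroup of $\Gamma$ and on the quotient by it.
\item A group of order prime to $\ell$, acting by affine maps on a vector space over $\mathbb{F}_\ell$, has a fixed point.
\end{enumerate}
\end{lem}
\begin{proof}
If $BZ=A$ for a subgroup $B$, then $A=[A,A]\leq B$. This gives (a), and (b) follows. Part (c) is the three subgroups lemma. For (d), average over an orbit.
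\end{proof}

The next four lemmas rely on the classification of finite simple groups. Let $\fm(S)$ be the order of the Schur multiplier of $S$, and recall that $Z$ is a quotient of this multiplier.

\begin{lem}\label{lem tables}
For every non-abelian simple group $S$, we have:
\begin{enumerate}[(a)]
\item $\Out(S)$ is solvable and $|\Out(S)|<\mu(S)$;
\item $\fm(S)\leq3\mu(S)$ and $\fm(S)\mu(S)<|S|$;
\item the Schur multiplier of $S$ contains no direct product of two non-cyclic groups.
\end{enumerate}
\end{lem}
\begin{proof}
Outer automorphism groups and multipliers are listed in \cite[Section 5.1]{KL}. We have $\mu(A_n)=n$, and the other values of $\mu(S)$ are in \cite[Table 4]{GMPS} and \cite{Atlas}. Comparing the lists gives (a). It also gives $\fm(S)<\mu(S)$, except for $A_6$ and $\PSL_3(4)$, where $(\fm(S),\mu(S),|S|)$ equals $(6,6,360)$ and $(48,21,20160)$. Since $\mu(S)^2\leq|S|$ by \cite{Lev}, part (b) follows. For (c), the only non-cyclic multipliers are $C_2^2$, $C_2^2\times C_3$, $C_4^2\times C_3$, and $C_3^2\times C_4$.
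\end{proof}

\begin{lem}[{Guralnick \cite[Theorem 1]{Gur}}]\label{lem Gur}
Suppose that $S$ acts transitively on a set of size $\ell^a>1$, where $\ell$ is prime. Then this action is one of:
\begin{enumerate}[(a)]
\item $A_n$ on $n=\ell^a$ letters;
\item $\PSL_n(q)$ on the $(q^n-1)/(q-1)=\ell^a$ points or hyperplanes of projective space;
\item $\PSL_2(11)$ or $M_{11}$ on $11$ points, or $M_{23}$ on $23$ points;
\item $\PSU_4(2)$ on $27$ points.
\end{enumerate}
\end{lem}

\begin{lem}[Fisman and Arad \cite{FA}]\label{lem Szep}
A finite non-abelian simple group is not the product of two subgroups which both have non-trivial center.
\end{lem}

The following is a special case of a result of Guralnick and Navarro \cite{GN}. We include a short proof.

\begin{lem}\label{lem coset}
Let $T$ be non-abelian simple and $\gamma\in\Aut(T)$. Then the elements of the coset $\gamma T$ are not all conjugate in $\Aut(T)$.
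\end{lem}
\begin{proof}
By \cite[Theorems 2--4]{BCLP}, there is a complex representation $R$ of $\Aut(T)$ whose restriction to $T$ is irreducible and non-trivial. We may take $R$ to be unitary. The Schur orthogonality relations for $R|_T$ give
\[\sum_{t\in T}\mathrm{tr}\,R(\gamma t)=0\mbox{ and }\sum_{t\in T}|\mathrm{tr}\,R(\gamma t)|^2=|T|,\]
so the character of $R$ is not constant on $\gamma T$.
\end{proof}

\subsection{Treating the groups $N$ which are elementary abelian}

Here we prove Proposition~\ref{prop ab}. View $N$ as a vector space over $\mathbb{F}_\ell$, on which $G$ acts by affine maps with linear part $\ff$.

\begin{lem}\label{lem Z}
We have $Z=1$.
\end{lem}
\begin{proof}
The $\ell'$-part of $Z$ fixes a point by Lemma~\ref{lem basic}(d). It is normal in the transitive group $G$, so it is trivial. Thus $\ff(Z)$ is an $\ell$-group, and its fixed space is non-zero and invariant, hence equal to $N$. So $Z$ consists of the translations by the vectors in some invariant subspace. If $Z\neq1$, this subspace is $N$. Then $A$ commutes with all translations, so it consists of translations, which is absurd.
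\end{proof}

Let $\Omega$ be an orbit of $A=S$ on $N$. Its size divides $|N|$ and so equals $\ell^a$, with $a\geq1$.

\begin{lem}\label{lem fix}
Let $x\in A$, and suppose that every image of $x$ under $\Aut(A)$ fixes exactly $s\geq1$ points of $\Omega$. Then $x$ fixes exactly $s|N|/\ell^a$ points of $N$, and $s$ is a power of $\ell$.
\end{lem}
\begin{proof}
Every orbit of $A$ has the form $\sigma\Omega$ with $\sigma\in G$, and $x$ fixes as many points of $\sigma\Omega$ as $\sigma^{-1}x\sigma$ does of $\Omega$. This proves the first claim. The second holds because the fixed points of $x$ form an affine subspace.
\end{proof}

We now apply Lemma~\ref{lem fix} to each action in Lemma~\ref{lem Gur}.
\begin{itemize}
\item In case (a), we have $n\neq6$, and a $3$-cycle gives $s=n-3\geq2$. But two powers of $\ell$ which exceed $1$ have an even difference.
\item In case (b) with $n\geq3$, a transvection gives $s=(q^{n-1}-1)/(q-1)>1$. This is prime to $\ell$ because $\ell^a=qs+1$.
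\item In case (c), the involutions form a single class, and they give $s=3,3,7$, respectively \cite{Atlas}. These are not powers of $\ell$.
\item In case (d), the subgroups of order $5$ are Sylow subgroups. A generator gives $s\equiv2\pmod5$ with $s<27$, which is not a power of $3$.
\end{itemize}
This leaves $\PSL_2(q)$ on the projective line, on which its full automorphism group acts. A non-trivial diagonal element gives $s=2$. Hence $\ell=2$ and $q=2^a-1$, which forces $q$ to be prime, and $a\geq3$. An element $x$ of order $q$ gives $s=1$, so the fixed space of $\ff(x)$ has codimension $a$. Thus $\ff(x)$, which has odd order, has exactly $a$ eigenvalues other than $1$, counted with multiplicity. But $x$ is conjugate to $x^{j^2}$ for all $j$ prime to $q$, so there are at least $(q-1)/2$ of them. We get $a\geq2^{a-1}-1$, whence $a=3$ and $q=7$. This proves Proposition~\ref{prop ab}.

\subsection{Treating the groups $N$ which are products of simple groups}

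Here we prove Proposition~\ref{prop nonab}. The first lemma will be needed again later.

\begin{lem}\label{lem Tm}
Let $M\simeq T^m$ with $T$ non-abelian simple, and suppose that $|M|$ divides $k|A|$ for some $1\leq k\leq\mu$. If $A$ acts non-trivially on $M$ by automorphisms, then it acts by inner automorphisms, $m=1$, and $|M|\geq|S|$.
\end{lem}
\begin{proof}
We have $\Aut(M)\simeq\Aut(T)^m\rtimes S_m$. Suppose that $A$ has non-trivial image in $S_m$. Then $m\geq\mu\geq5$ and $|S|$ divides $m!$. By Burnside's theorem, some prime $r\geq5$ divides $|T|$, and its exponent in $m!$ is at most $(m-1)/4$. Comparing powers of $r$ and using Lemma~\ref{lem tables}(b), we get
\[ r^m\leq k|Z|\cdot r^{(m-1)/4}\leq3m^2\cdot r^{(m-1)/4}.\]
So $5^{(3m+1)/4}\leq3m^2$, which is false for $m\geq5$.

Hence $A$ maps into $\Aut(T)^m$, and in fact into $\Inn(T)^m$ since $\Out(T)$ is solvable. Some coordinate of this map is non-trivial, so $|T|\geq|S|$. Then $|S|^m\leq|M|\leq\mu|Z||S|<|S|^2$ by Lemma~\ref{lem tables}(b), whence $m=1$.
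\end{proof}

Suppose for contradiction that $\ff(A)$ and $\fh(A)$ are both non-trivial. Lemma~\ref{lem Tm} applies to $N$, with $k$ the number of orbits of $A$. So $N=T$ is simple, and on identifying $T$ with $\Inn(T)$, we have $\ff(A),\fh(A)\leq T$. Computing in $\Aut(T)$, we have $\fg(\sigma)=\fh(\sigma)\ff(\sigma)^{-1}$, so transitivity means that
\begin{equation}\label{cover}
T=\{\fh(\sigma)\ff(\sigma)^{-1}:\sigma\in G\}.
\end{equation}
Put $Z_\ff=A\cap\ker(\ff)$ and $Z_\fh=A\cap\ker(\fh)$. These subgroups lie in $Z$ and are normal in $G$, and $Z_\ff\cap Z_\fh=1$ because the action is faithful. From $|T|\leq|G|\leq\mu|A|$, we obtain
\begin{equation}\label{index}
[T:\ff(A)]\leq\mu|Z_\ff|.
\end{equation}

\begin{lem}\label{lem both}
Both $Z_\ff$ and $Z_\fh$ are non-trivial.
\end{lem}
\begin{proof}
By symmetry, suppose that $Z_\ff=1$. Then $\ff(A)$ is normal in $T$ by (\ref{index}) and Lemma~\ref{lem basic}(b). So $A$ is simple, and both $\ff$ and $\fh$ restrict to isomorphisms $A\longrightarrow T$. Choose $\gamma\in\Aut(T)$ with $\fh(a)=\gamma\ff(a)\gamma^{-1}$ for all $a\in A$. For any $\sigma\in G$, conjugation by $\fh(\sigma)$ and conjugation by $\gamma\ff(\sigma)\gamma^{-1}$ both send $\fh(a)$ to $\fh(\sigma a\sigma^{-1})$. Hence $\fh(\sigma)=\gamma\ff(\sigma)\gamma^{-1}$, and (\ref{cover}) becomes
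\[\gamma^{-1}T=\{\ff(\sigma)\gamma^{-1}\ff(\sigma)^{-1}:\sigma\in G\}.\]
This contradicts Lemma~\ref{lem coset}.
\end{proof}

It follows that $\ff(A)$ and $\fh(A)$ have the non-trivial central subgroups $\ff(Z_\fh)$ and $\fh(Z_\ff)$, respectively. The next lemma therefore contradicts Lemma~\ref{lem Szep}, and this finishes the proof of Proposition~\ref{prop nonab}.

\begin{lem}
We have $T=\fh(A)\ff(A)$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem tables}(c) and symmetry, we may assume that $Z_\ff$ is cyclic. Then $C=\fh(Z_\ff)\simeq Z_\ff$ is cyclic, so all of its subgroups are normal in $\fh(G)$. Let $\Delta$ be the set of $T$-conjugates of $\ff(A)$. The simple group $T$ acts faithfully on $\Delta$ because $1\neq\ff(A)\neq T$. Since $\ff(G)$ normalizes $\ff(A)$, we see from (\ref{cover}) that $\Delta$ is a single orbit of $\fh(G)$ under conjugation. A point stabilizer in $C$, being normal in $\fh(G)$, then fixes all of $\Delta$. So $C$ acts freely on $\Delta$.

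Let $\Delta_0\subset\Delta$ be an orbit of $\fh(A)$. If $C$ were transitive on $\Delta_0$, then the perfect group $\fh(A)$ would act on $\Delta_0$ through the centralizer of a regular abelian group. It would then act trivially, which is impossible as $C\neq1$. So $\Delta_0$ contains more than one $C$-orbit, and hence at least $\mu$ of them by Lemma~\ref{lem basic}(a). With (\ref{index}), this yields
\[\mu|Z_\ff|\leq|\Delta_0|\leq|\Delta|\leq[T:\ff(A)]\leq\mu|Z_\ff|.\]
Thus $\fh(A)$ is transitive on $\Delta$, and $\ff(A)$ is its own normalizer in $T$. The claim follows.
\end{proof}

\subsection{Reducing to the groups $N$ which are characteristically simple}

Here we prove Proposition~\ref{prop main}. Consider a counterexample with $|N|$ minimal, where $G$ and $A$ are also allowed to vary. Then $A$ acts non-trivially, so its image in $\Hol(N)$ is quasisimple with the same central quotient $S$. Replacing $G$ by its image, we may assume that the action is faithful.

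\vspace{1.5mm}

By Propositions~\ref{prop ab} and~\ref{prop nonab}, the group $N$ has an invariant normal subgroup other than $1$ and $N$. Let $M$ be a minimal non-trivial one, chosen inside the largest normal $2$-subgroup $O_2(N)$ if $O_2(N)\neq1$. Then $M$ is characteristically simple and $M\neq N$. The group $G$ acts transitively on $N/M$ through $\Hol(N/M)$, and the stabilizer $H=\fg^{-1}(M)$ of the set $M$ acts transitively on $M$ through $\Hol(M)$. For both actions, the maps in (\ref{fgh}) are induced by $\ff,\fg,\fh$.

\begin{lem}\label{lem case1}
The action of $A$ on $N/M$ is non-trivial.
\end{lem}
\begin{proof}
Suppose not. Then $A\leq H$, and $\ff(A)$ and $\fh(A)$ act trivially on $N/M$. By minimality, one of (I), (II), (III) holds for the action of $H$ on $M$. In the first two cases, the same conclusion holds for $N$ by Lemma~\ref{lem basic}(c). In the third case it also does, because all orbits of $A$ on $N$ have the same size.
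\end{proof}

\begin{lem}\label{lem case2}
Neither $\mathrm{(I)}$ nor $\mathrm{(II)}$ holds for the action on $N/M$.
\end{lem}
\begin{proof}
By symmetry, suppose that $\ff(A)$ acts trivially on $N/M$. Then $\ff(A)$ acts non-trivially on $M$, by Lemma~\ref{lem basic}(c). Since $A$ acts on $N/M$ by translations, the subgroup $Z_0=A\cap H$ is the kernel of this action. It is normal in $G$, and it lies in $Z$ by Lemma~\ref{lem case1}. The orbits of $Z_0$ on $M$ have a common size, and their number $k$ satisfies $k\leq[H:Z_0]\leq\mu$. So $|M|$ divides $k|Z|$, and $|M|<|S|$ by Lemma~\ref{lem tables}(b). From Lemma~\ref{lem Tm}, we conclude that $M$ is an elementary abelian $\ell$-group for some prime $\ell$.

Since $M$ is abelian and $\ff(a)(x)\in xM$, we have
\begin{equation}\label{commute}
\mbox{$\ff(a)|_M$ commutes with $\conj(x)|_M$ for all $a\in A$ and $x\in N$}.
\end{equation}
Thus, if $B\leq A$ is normal in $G$, then the fixed points of $\ff(B)$ in $M$ form an invariant normal subgroup of $N$, which must be $1$ or $M$. Taking $B=A$, we see that $\ff(A)$ fixes no non-trivial element of $M$. Taking $B$ to be the $\ell$-part of $Z_0$, we see that $\ff(B)$ is trivial on $M$. The $\ell'$-part of $Z_0$ fixes a point of $M$ by Lemma~\ref{lem basic}(d), and it is normal in $H$, so it acts trivially on $M$. Hence $\ff(Z_0)$ is trivial on $M$.

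Let $z\in Z_0$. The element $\delta(x)=\ff(z)(x)x^{-1}$ lies in $M$ and depends only on $xM$. For all $a\in A$, since $az=za$, we have
\[\ff(a)(\delta(x))=\delta(\ff(a)(x))=\delta(x).\]
So $\delta(x)=1$ for all $x\in N$, that is $\ff(z)=1$. It follows that $W=\fg(Z_0)$ is a subgroup of $M$ whose cosets are the orbits of $Z_0$, and $[M:W]=k\leq\mu$. Evaluating $az=za$ at $1$ by means of (\ref{fgh}), we find that
\[\fh(a)(\fg(z))\cdot\fg(a)=\fg(z)\cdot\fg(a).\]
Thus $\fh(A)$ is trivial on $W$. It is trivial on $M/W$ by Lemma~\ref{lem basic}(b), and so on $M$ by Lemma~\ref{lem basic}(c). This means that $\ff(a)|_M=\conj(\fg(a))^{-1}|_M$ for all $a\in A$. By (\ref{commute}), the perfect group $\ff(A)|_M$ is then abelian, hence trivial, a contradiction.
\end{proof}

By minimality, case (III) must hold for $N/M$. So $|A|$ is $168$ or $336$, and $n=[G:A]$ is at most $\mu=7$. Also $|N/M|$ is $8k$ or $16k$ with $k\leq7$, and $|M|$ divides $42n$.

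\begin{lem}\label{lem case3}
The group $N$ is solvable and $O_2(N)=1$.
\end{lem}
\begin{proof}
The group $A\cap H$ has order $21$ or $42$, so it has a subgroup of order $21$. If $M$ were a $2$-group, this subgroup would fix a point of $M$ by Lemma~\ref{lem basic}(d). The size of the orbits of $A$ on $N$, a multiple of $8$, would then divide $16$, giving (III). Hence $O_2(N)=1$, by the choice of $M$.

The quotient $N/M$ is solvable, as its order is less than $120$ and is not $60$. If $M$ were non-abelian, then since $|M|$ divides $42n$, we would have $M\simeq\PSL_2(7)$, $n=4$, and $|N/M|=8$. Then $\Cent_N(M)$ would be a normal $2$-subgroup of $N$, non-trivial because $|\Aut(M)|=336<|N|$. So $M$ is abelian.
\end{proof}

We can now complete the proof of Proposition~\ref{prop main}. Let $\Phi$ be the Fitting subgroup of $N$. By Lemma~\ref{lem case3}, its order is odd and so divides $21n$. Its non-trivial Sylow subgroups then have orders among $3,5,7,9,49$. Thus $\Phi$ is abelian, and $\Cent_N(\Phi)=\Phi$ because $N$ is solvable. Moreover $\Aut(\Phi)$ is either solvable or the direct product of $\GL_2(7)$ with a solvable group. The image $D$ of $\ff(A)$ in $\Aut(\Phi)$ is therefore trivial or $\SL_2(7)$, and in either case it is normal in $\Aut(\Phi)$.

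The image $N_1\simeq N/\Phi$ of $N$ in $\Aut(\Phi)$ is solvable and normalized by $D$. So $[N_1,D]\leq N_1\cap D\leq Z(D)$, and $[N_1,D]=1$ by Lemma~\ref{lem basic}(c). This says that $\ff(A)$ is trivial on $N/\Phi$. Hence $A$ acts on the solvable group $N/\Phi$ by translations, and thus trivially. Transitivity now gives $|N/\Phi|\leq n\leq7$. But $8$ divides $|N|$ and $|\Phi|$ is odd, which is the desired contradiction.

\section{Counting the Hopf-Galois structures}

Let us return to the extension $L/K$, and put
\[\E_+=\{\cN\in\E(L/K):A\mbox{ is a normal subgroup of }\cN\}.\]
Whenever the conclusion of Theorem~\ref{thm rigid} holds, the set $\E(L/K)$ is the disjoint union of $\E_+$ and $\{\cN^\star:\cN\in\E_+\}$.

\subsection{Classifying the structures when $G$ is almost simple}

Here we prove Theorem~\ref{thm AS}. Note that (\ref{hyp}) holds by Lemma~\ref{lem tables}(a). We first deal with the excluded case of Theorem~\ref{thm rigid}.

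\begin{lem}
Suppose that $A\simeq\PSL_2(7)$ and $|A\cap G'|=21$. If $G=A$, then $L/K$ has exactly two Hopf-Galois structures, both of type $C_2^3$. If $G\neq A$, then it has none.
\end{lem}
\begin{proof}
Any type $N$ has order $8$ or $16$. The associated $\ff$ is non-trivial on $A$, and so it is injective. The automorphisms of $N$ which act trivially on its Frattini quotient form a $2$-group, so $G$ acts faithfully on this quotient. If $G\neq A$, then $G\simeq\PGL_2(7)$ embeds into $\GL_4(2)$. This is impossible because $\PGL_2(7)$ has an element of order $8$ and $\GL_4(2)$ does not. If $G=A$, then $|N|=8$ and so $N\simeq C_2^3$. There are exactly two structures of this type by \cite[Section 4]{By24}.
\end{proof}

When $A\cap G'\neq1$, no pair is admissible by (i). Theorem~\ref{thm AS} thus follows from Theorem~\ref{thm rigid} and the next proposition.

\begin{prop}
There is a bijection from $\E_+$ to the set of admissible pairs, under which $\cN$ is isomorphic to the group $F$ in $(\ref{fiber})$.
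\end{prop}
\begin{proof}
Let $x_0\in X$ and $y_0\in Y$ be the trivial cosets, and regard $Y$ as the set of orbits of $A$ on $X$.

Let $\cN\in\E_+$. Its image $\cQ\simeq\cN/A$ in $\Perm(Y)$ lies in $\E(L_0/K)$. For $\sigma\in G$, write $\sigma=\eta_\sigma u_\sigma$, where $\eta_\sigma\in\cN$ and $u_\sigma$ fixes $x_0$. The group $\cN G$ is the semidirect product of $\cN$ and the stabilizer of $x_0$, so $\sigma\mapsto u_\sigma$ is a homomorphism. It is trivial on $A$, and it is the identity on $G'$. Let $c:\cN G\longrightarrow\Aut(A)$ be given by conjugation, and put $\varphi(\sigma)=c(u_\sigma)$. Then (i) holds. We have $c(\eta_\sigma)=\sigma\varphi(\sigma)^{-1}$, and $\eta_\sigma$ has image $q_\sigma$ in $\cQ$. So $\psi$ is the homomorphism induced by $c$, and (ii) holds.

The homomorphism $\cN\longrightarrow F$ sending $\eta_\sigma$ to $(c(\eta_\sigma),q_\sigma)$ is injective because $Z(A)=1$, and it is then bijective by comparing orders. Therefore
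\begin{equation}\label{xi}
\xi:X\longrightarrow F;\hspace{1em}\xi(\sigma x_0)=(\sigma\varphi(\sigma)^{-1},q_\sigma)
\end{equation}
is a bijection, and $\cN=\xi^{-1}\lambda(F)\xi$. This shows that $(\cQ,\varphi)$ determines $\cN$.

Conversely, let $(\cQ,\varphi)$ be admissible. By (i), the map (\ref{xi}) is well-defined and satisfies $\xi(ax)=(a,1)\xi(x)$ for all $a\in A$. It is therefore surjective. Also $A\cap G'=1$ by (i), so $|X|=|A||\cQ|=|F|$ and $\xi$ is bijective. For $\tau\in G$, the permutation $v_\tau=q_\tau^{-1}\tau$ of $Y$ fixes $y_0$ and normalizes $\cQ$. For all $\sigma\in G$, we have
\begin{align*}
\tau\sigma\varphi(\tau\sigma)^{-1}&=\tau\varphi(\tau)^{-1}\cdot\varphi(\tau)\left(\sigma\varphi(\sigma)^{-1}\right)\varphi(\tau)^{-1},\\
q_{\tau\sigma}&=q_\tau\cdot v_\tau q_\sigma v_\tau^{-1},
\end{align*}
where the second equality is checked by evaluating at $y_0$. Writing $\kappa_\tau$ for the automorphism of $\Aut(A)\times\cQ$ given by conjugation by $(\varphi(\tau),v_\tau)$, we get
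\[\xi(\tau x)=\xi(\tau x_0)\cdot\kappa_\tau(\xi(x))\mbox{ for all }x\in X.\]
This shows that $\kappa_\tau$ preserves $F$ and that $\xi G\xi^{-1}\leq\Hol(F)$. Hence $\cN=\xi^{-1}\lambda(F)\xi$ lies in $\E_+$. Its image in $\Perm(Y)$ is $\cQ$, and $u_\tau=\xi^{-1}\kappa_\tau\xi$ acts on $A$ as $\varphi(\tau)$. So $\cN$ gives back the pair $(\cQ,\varphi)$.
\end{proof}

\subsection{Counting the structures when $A$ has prime index}

Here we prove Theorem~\ref{thm count} and Corollary~\ref{cor prime}. When $L/K$ is Galois, we have $X=G$, and $G$ acts as $\lambda(G)$. The idea of showing that $\cN$ normalizes $\lambda(G)$ is taken from \cite[Section 3]{TsAS}.

\begin{proof}[Proof of Theorem~$\ref{thm count}$]
By the hypothesis on $n$, the group $G/A$ is cyclic, and $\lambda(G/A)$ is the only regular subgroup of $\Perm(G/A)$ that it normalizes \cite[Theorem 1]{By96}. Let $\cN\in\E_+$. Then $\cN$ acts on $G/A$ with kernel $\lambda(A)$, and its image must be the abelian group $\lambda(G/A)$. Hence $[\cN,\lambda(G)]\leq\lambda(A)$. In particular $\cN$ normalizes $\lambda(G)$, so it lies in $\Hol(G)$. The projection $\cN\longrightarrow\Aut(G)$ is trivial on $\lambda(A)$, and thus factors through $\lambda(G/A)$. It follows that $\cN$ equals
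\[\cN_\theta=\{\lambda(\sigma)\theta^{\chi(\sigma)}:\sigma\in G\}\]
for a unique $\theta\in\Aut(G)$ with $\theta^n=1$.

Conversely, let $\theta^n=1$. Then $\theta$ preserves $A=[G,G]$, and it acts trivially on $G/A$ because $n$ is coprime to $|\Aut(G/A)|$. So $\chi\circ\theta=\chi$. The identities
\begin{align*}
\lambda(\sigma)\theta^i\cdot\lambda(\tau)\theta^j&=\lambda(\sigma\theta^i(\tau))\theta^{i+j},\\
\lambda(\tau)\cdot\lambda(\sigma)\theta^i\cdot\lambda(\tau)^{-1}&=\lambda(\tau\sigma\theta^i(\tau)^{-1})\theta^i
\end{align*}
now show that $\cN_\theta$ is a group isomorphic to $(G,*)$ and that it is normalized by $\lambda(G)$. It is clearly regular and contains $\lambda(A)$ as a normal subgroup, so $\cN_\theta\in\E_+$. The claim now follows from Theorem~\ref{thm rigid}.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor prime}$]
For (a), choose $\chi$ with $\chi(\sigma_0)=1$. Then $\cN_\theta$ is generated by its subgroup $\lambda(A)$ of index $p$ together with $\lambda(\sigma_0)\theta$, and the latter acts on $\lambda(A)$ as $\sigma_0\theta$. If $\sigma_0\theta\in A$, then $\cN_\theta$ is the direct product of $\lambda(A)$ and its centralizer in $\cN_\theta$. Otherwise, conjugation maps $\cN_\theta$ isomorphically onto $\langle A,\sigma_0\theta\rangle$.

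For (b), we have $G'\neq1$, and condition (i) requires $A\cap G'=1$. So admissible pairs exist only if $G'$ is a complement to $A$. In that case $Y$ is a point, and the only admissible pair has $\cQ=1$ and $\varphi$ equal to the projection onto $G'$. Now apply Theorem~\ref{thm AS}.
\end{proof}

\subsection{Illustrating the case of composite index}

We close with two examples in which $L/K$ is Galois.

\begin{remark}\label{rem perfect}
Let $G$ be almost simple, and suppose that it splits over $A$. Let $\varphi$ be the projection onto a complement. Then $\psi$ is trivial, so every $\cQ\in\E(L_0/K)$ lifts to two structures of type $A\times\cQ$. As a consequence, perfect types do occur for composite index. Take $A=\mathrm{P}\Omega_8^+(3^5)$, for which $\Out(A)\simeq S_4\times C_5$ and $\Aut(A)$ splits over $A$ by \cite{LMM}. Choose $G$ with $G/A\simeq A_4\times C_5$. Then $L_0/K$ has a structure of type $A_5$ by \cite{By15}, and so $L/K$ has one of type $A\times A_5$.
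\end{remark}

\begin{remark}
The only almost simple group with alternating or sporadic socle that Theorem~\ref{thm count} does not cover is $G=\Aut(A_6)$. Here $G/A=\Out(A)\simeq C_2^2$. The set $\E(L_0/K)$ consists of $\lambda(G/A)$ and three cyclic groups, one containing $\lambda(z)$ for each non-trivial $z\in G/A$. For $\lambda(G/A)$, every $\varphi\in\Hom(G/A,G)$ gives an admissible pair. For the cyclic group containing $\lambda(z)$, the condition is that $\varphi(z)$ lie in the coset $z$.

The group $G$ has $45$ involutions inside $A$, and two classes of $30$ and $36$ involutions outside $A$. Their centralizers are $\Hol(C_8)$, $C_2\times S_4$, and $C_2\times\Hol(C_5)$, in which $y^2=1$ has $16$, $20$, and $12$ solutions, respectively. So the cyclic groups contribute $30\cdot20+36\cdot12=1032$ pairs in total, while $\lambda(G/A)$ contributes $112+45\cdot16+1032=1864$. Therefore
\[\#\E(L/K)=2\cdot(1032+1864)=5792.\]
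\end{remark}

\end{document}
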